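\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sphere}{{\mathbb S}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\tih}{\widetilde h}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Mean Values, Wavefunctions and Densities]
{A Mean Value Approach to Atomic Wavefunctions and Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of M.~Hoffmann-Ostenhof,
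T.~Hoffmann-Ostenhof and T.~{\O}stergaard S{\o}rensen: the local
gradient estimate for atomic eigenfunctions $\psi$, and the regularity
theorem for the electron density, with its formula for $\trho''(0)$.
The estimate follows from the monotonicity of a ball average, without
Schauder, $L^p$ or subsolution estimates. For the density we regard
$\psi$ as an $L^2$-valued function of one electron, so that Hardy's
inequality treats all the other electrons at once.
\end{abstract}

\maketitle

\noindent
{\it Nous red\'emontrons deux th\'eor\`emes sur les fonctions propres
atomiques. L'estimation du gradient r\'esulte d'une formule de
monotonie; la r\'egularit\'e de la densit\'e s'en d\'eduit gr\^ace \`a
l'in\'egalit\'e de Hardy.}

\section{Introduction and Results}

An atom with $N$ electrons and nuclear charge $Z$ is described by the
operator $H=-\Delta+V$ in $L^2(\R^{3N})$, where
\begin{equation}\label{eq:V}
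 V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|},
 \qquad \bx=(x_1,\dots,x_N)\in\R^{3N}.
\end{equation}
Hardy's inequality,
\begin{equation}\label{eq:Hardy}
 \int_{\R^3}\frac{|f(x)|^2}{|x-y|^2}\,dx\le4\int_{\R^3}|\nabla f|^2\,dx,
 \qquad f\in W^{1,2}(\R^3),\ y\in\R^3,
\end{equation}
implies that $H$ is self-adjoint on $W^{2,2}(\R^{3N})$ (Kato
\cite{Kato51}). We fix a real eigenfunction,
\begin{equation}\label{eq:eigen}
 H\psi=E\psi,\qquad \psi\in W^{2,2}(\R^{3N}),\qquad
 \|\psi\|_{L^2(\R^{3N})}=1,
\end{equation}
and assume neither further regularity nor decay. We write $\bx=(x,x')$
with $x=x_1=r\omega$, $r=|x|$, $\omega\in\sphere^2$, and
$\nabla=(\nabla_1,\nabla')$. The one-electron density, and the spherical
average of a function $f$ on $\R^3$, are
\[
 \rho(x)=\int_{\R^{3N-3}}\psi(x,x')^2\,dx',\qquad
 \widetilde f(r)=\int_{\sphere^2}f(r\omega)\,d\omega .
\]

\begin{remark}
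That $\psi$ is Lipschitz goes back to Kato \cite{Kato57}. The two
theorems below are due to M.~and T.~Hoffmann-Ostenhof and S{\o}rensen
\cite[Theorems 1.2 and 1.11]{HHS}. We state them in slightly stronger
form, but the purpose of this note is the proofs. Much more is now known
about $\rho$: it is analytic away from the nucleus (Fournais et al.\
\cite{FHHS04}, Jecko \cite{Jecko}), and its behaviour at the nucleus is
studied further in \cite{FHHS07,FHS08}. None of these results is used
here.
\end{remark}

The first result is the gradient estimate.

\begin{thm}\label{thm:grad}
Let $\psi$ satisfy \eqref{eq:eigen} and let $R>0$. There is a constant
$C=C(R,N,Z,E)$ such that, for every $\bx\in\R^{3N}$,
\begin{equation}\label{eq:L2}
 \sup_{B(\bx,R)}\big(|\psi|+|\nabla\psi|\big)
 \le C\,\|\psi\|_{L^2(B(\bx,2R))}.
\end{equation}
In particular, with another such constant,
\begin{equation}\label{eq:sup}
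 \sup_{B(\bx,R)}|\nabla\psi|\le C\sup_{B(\bx,2R)}|\psi|.
\end{equation}
\end{thm}

The suprema are essential suprema. By \eqref{eq:L2}, $\psi$ has a
Lipschitz representative, which we use from then on; the bounds hold at
every point where it is differentiable.

\begin{remark}
The known proofs begin by dividing $\psi$ by a Jastrow factor, a device
introduced in this setting by Leray (see the account in \cite{FS}) and
applied to regularity in \cite{HHS}. We keep this step. The analytic
work lies in the equation that results, whose coefficients are merely
bounded. In \cite{HHS} it is done by the $C^{1,\alpha}$ theory of
Gilbarg and Trudinger \cite[Corollary 8.36]{GT}; an $L^2$ norm on the
right requires in addition a subsolution estimate from Simon
\cite{Simon}. Fournais and S{\o}rensen \cite[Proposition A.2]{FS} proved
bounds of the type \eqref{eq:L2}, and Hearnshaw and Sobolev
\cite[Sections 3 and 4]{HS} gave a shorter proof, used again in
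\cite[Section 2]{FSob}. It iterates the Calder\'on--Zygmund $W^{2,p}$
estimate and the Sobolev embedding.

Lemma~\ref{lem:mean} replaces all of this by two integrations by parts.
Its ingredients are classical: Bochner's identity, the weight
$s^2-|y|^2$ familiar from the mean value inequality for subharmonic
functions, and Caccioppoli's inequality. Related sub-mean value
inequalities for $C^2$ functions are in Pavlovi\'c \cite{Pav}. We know
of no earlier use of this argument for Coulomb eigenfunctions.
\end{remark}

\begin{defn}
For $\alpha\in(0,1]$, $C^{k,\alpha}$ consists of the functions with
bounded continuous derivatives up to order $k$, those of order $k$
being uniformly H\"older continuous with exponent $\alpha$. We write
$C^\alpha=C^{0,\alpha}$, also for maps into a Hilbert space. The
subscript ``loc'' means that these bounds are required on compact
subsets only.
\end{defn}

For the second result put $U=V+Z/r$ and, for almost every $x\in\R^3$,
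\begin{equation}\label{eq:h}
 h(x)=\int_{\R^{3N-3}}\big(|\nabla\psi|^2+(U-E)\psi^2\big)(x,x')\,dx'.
\end{equation}
Let $H^{N-1}$ be the atomic Hamiltonian of the electrons $2,\dots,N$,
and let $E_0^{N-1}$ be the infimum of its quadratic form on unit
vectors. If $\psi$ lies in a symmetry sector, the infimum may be
restricted to the corresponding sector, or to any closed subspace
containing almost all the functions $\psi(x,\cdot)$. (For $N=1$ there
is no integration over $x'$, and $U=0$, $E_0^{0}=0$.)

\begin{thm}\label{thm:rho}
Let $\psi$ satisfy \eqref{eq:eigen}. The function $h$ has a
representative such that, for all $\alpha\in(0,1)$:
\begin{enumerate}
\item
$h\in C^\alpha_\loc(\R^3\setminus\{0\})\cap L^\infty(\R^3)$,
$\rho\in C^{2,\alpha}_\loc(\R^3\setminus\{0\})\cap C^{0,1}(\R^3)$, and,
as distributions on $\R^3$,
\begin{equation}\label{eq:rho}
 -\frac12\Delta\rho-\frac Zr\rho+h=0 .
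\end{equation}
\item
$\tih\in C^\alpha([0,\infty))$, $\trho\in C^{2,\alpha}([0,\infty))$, and
\begin{equation}\label{eq:ode}
 -\frac12\Big(\trho''+\frac2r\trho'\Big)-\frac Zr\trho+\tih=0,\qquad r>0.
\end{equation}
\item
With $\varepsilon=E_0^{N-1}-E$, for all $R>0$ and $x\in\R^3$,
\begin{equation}\label{eq:bounds}
 \varepsilon\rho(x)\le h(x)\le C(R)\int_{B(x,R)}\rho(y)\,dy .
\end{equation}
\item
$\trho'(0)=-Z\trho(0)$, and
\begin{equation}\label{eq:second}
 \trho''(0)=\frac23\big(\tih(0)+Z^2\trho(0)\big).
\end{equation}
In particular $\trho''(0)\ge0$ if $\varepsilon\ge0$.
\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.11]{HHS}, where $\psi$ is assumed to decay
exponentially. The H\"older classes on $\R^3\setminus\{0\}$ are local
there too; see \cite[Proposition 3.1]{HHS}. That $\trho$ is
$C^{2,\alpha}$ up to $r=0$ was noted in \cite{FHHS07}.
\end{remark}

\begin{remark}
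The difficult point in Theorem~\ref{thm:rho} is the regularity of $h$.
In \cite[Section 3]{HHS} the kinetic part of \eqref{eq:h} is expanded
into six integrals, which are split again according to the pairs and
triples of electrons in them. The description of $h$ at the nucleus in
\cite[Lemma 2.1]{FHHS07} builds on that analysis. In
Section~\ref{sec:h} we remove only the cusp at $x=0$. Every other
Coulomb singularity is harmless after integration over $x'$, and no
cases arise. The view of $\psi$ as a vector-valued function of $x$,
combined with Hardy's inequality, is that of Jecko \cite{Jecko}, who
works away from the nuclei with a change of variables and
pseudodifferential operators. A one-electron cusp factor, and formula
\eqref{eq:int2} below, appear in \cite{FHS08}.
\end{remark}

\section{Proofs}

The letter $C$ stands for constants which may depend on $N,Z,E,R$ and
$\alpha$, but not on the points involved.

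Apart from \eqref{eq:Hardy} and basic facts on Sobolev spaces, we quote
only the classical theorem on Poisson's equation: if $u$ is continuous
on an open set $\Omega\subset\R^3$, $0<\alpha<1$, and the distribution
$\Delta u$ is in $C^\alpha_\loc(\Omega)$, then
$u\in C^{2,\alpha}_\loc(\Omega)$ (Lieb and Loss
\cite[Theorem 10.3]{LL}). As in \cite{HHS}, it serves to pass from $h$
to $\rho$. It plays no role in Theorem~\ref{thm:grad}, which rests on
the following lemma.

\begin{lemma}\label{lem:mean}
Let $\phi\in W^{2,2}_\loc(\R^n)$ be real, put $q=\phi^2+|\nabla\phi|^2$,
and suppose that $|\Delta\phi|\le A\sqrt q$ for a constant $A$. Then,
for every $x\in\R^n$,
\begin{equation}\label{eq:mono}
 s\longmapsto e^{(1+2A)s+A^2s^2/2}\;s^{-n}\int_{B(x,s)}q
 \quad\text{is nondecreasing on }(0,\infty).
\end{equation}
Moreover, for $R>0$ and almost every $x$,
\begin{equation}\label{eq:mean}
 q(x)\le C(n,A,R)\int_{B(x,R)}\phi^2 .
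\end{equation}
\end{lemma}

\begin{proof}
Translate $x$ to the origin and write $B_s=B(0,s)$. Every smooth $\phi$
satisfies Bochner's identity
\[
 \Div\Big(\tfrac12\nabla|\nabla\phi|^2-\Delta\phi\,\nabla\phi\Big)
 =|D^2\phi|^2-(\Delta\phi)^2\ \ge\ -(\Delta\phi)^2 .
\]
Multiply by $s^2-|y|^2$, which vanishes on $\partial B_s$, and integrate
by parts:
\begin{equation}\label{eq:Bochner}
 \int_{B_s}y\cdot\nabla|\nabla\phi|^2\,dy
 \ \ge\ 2\int_{B_s}(y\cdot\nabla\phi)\,\Delta\phi\,dy
 -s^2\int_{B_s}(\Delta\phi)^2\,dy .
\end{equation}
Both sides are continuous in the norm of $W^{2,2}(B_s)$, so
\eqref{eq:Bochner} holds for the given $\phi$. Since
$q\in W^{1,1}_\loc$, the function
$m(s)=s^{-n}\int_{B_s}q=\int_{B_1}q(sz)\,dz$ is $C^1$ for $s>0$. By
\eqref{eq:Bochner}, $|\Delta\phi|\le A\sqrt q$ and
$|\nabla(\phi^2)|\le q$,
\[
 m'(s)=s^{-n-1}\int_{B_s}y\cdot\nabla q\,dy\ \ge\ -(1+2A+A^2s)\,m(s).
\]
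This is \eqref{eq:mono}. At a Lebesgue point of $q$ we let
$s\downarrow0$ and get $q(0)\le C\int_{B_{R/2}}q$. Finally,
\[
 \Delta(\phi^2)=2|\nabla\phi|^2+2\phi\Delta\phi
 \ge2q-2\phi^2-2A|\phi|\sqrt q\ \ge\ q-(2+A^2)\phi^2 .
\]
Testing this with a function $0\le\chi\in C_c^\infty(B_R)$ equal to $1$
on $B_{R/2}$ gives
$\int_{B_{R/2}}q\le\int\big(\Delta\chi+(2+A^2)\chi\big)\phi^2$, and
\eqref{eq:mean} follows.
\end{proof}

\medskip
\begin{center}
Proof of Theorem~\ref{thm:grad}.
\end{center}
\medskip

Following \cite{HHS}, write $\psi=e^F\phi$ with
\[
 F(\bx)=-\frac Z2\sum_j|x_j|+\frac14\sum_{j<k}|x_j-x_k| .
\]
Then $\Delta F=V$ and $L:=\|\nabla F\|_\infty<\infty$. The second
derivatives of $F$ are bounded by multiples of the Coulomb terms in
\eqref{eq:V}. Hence $\psi D^2F\in L^2$ by \eqref{eq:Hardy}, and
$\phi\in W^{2,2}_\loc$. Equation \eqref{eq:eigen} becomes
\begin{equation}\label{eq:phi}
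 \Delta\phi=-2\nabla F\cdot\nabla\phi-(|\nabla F|^2+E)\phi ,
\end{equation}
so Lemma~\ref{lem:mean} applies with $A=2L+L^2+|E|$. As $F$ varies by at
most $LR$ from its central value on a ball of radius $R$, we find for
almost every $\by$
\[
 \big(\psi^2+|\nabla\psi|^2\big)(\by)\le Ce^{2F(\by)}q(\by)
 \le Ce^{2F(\by)}\int_{B(\by,R)}\phi^2\le C\int_{B(\by,R)}\psi^2 .
\]
For $\by\in B(\bx,R)$ the last ball lies in $B(\bx,2R)$. This proves
\eqref{eq:L2}, and with it \eqref{eq:sup}.\qed

\medskip
\begin{center}
Proof of Theorem~\ref{thm:rho}.
\end{center}
\medskip

For a function $f$ on $\R^{3N}$ let $f_x=f(x,\cdot)$, and let
$\|\cdot\|$ be the norm of $L^2(\R^{3N-3})$. We begin with two
estimates on these slices.

Let $M(\bx)=\|\psi\|_{L^2(B(\bx,R))}$. Since
$B(\bx,R)\subset B(x,R)\times B(x',R)$, Fubini's theorem gives
$\|M_x\|^2\le C\int_{B(x,R)}\rho\le C$. By Theorem~\ref{thm:grad},
$|\psi|+|\nabla\psi|\le CM(\bx)$ on $B(\bx,R/2)$. Therefore
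\begin{equation}\label{eq:slice}
 \|\psi_x\|^2+\|(\nabla\psi)_x\|^2\le C\int_{B(x,R)}\rho\ \le\ C
 \qquad\text{for almost every }x .
\end{equation}
The same bound gives $\|\psi_x\|\le C$ for all $x$, and
$\|\psi_x-\psi_y\|\le C|x-y|$ whenever $|x-y|<R/2$. Thus
$\rho(x)=\|\psi_x\|^2$ is in $C^{0,1}(\R^3)$.

Each term of $U$ contains a variable $x_j$ with $j\ge2$. Applying
\eqref{eq:Hardy} in that variable, we get, uniformly in $x$,
\begin{equation}\label{eq:U}
 \|U_xf\|\le C\|\nabla'f\|,\qquad f\in W^{1,2}(\R^{3N-3}).
\end{equation}

From \eqref{eq:slice} and \eqref{eq:U} alone we show in
Proposition~\ref{prop:h} that $h$ and $\tih$ have the regularity stated
in (i) and (ii). We take this for granted in the rest of the section.

To prove (i), note that $\psi^2\in W^{2,1}(\R^{3N})$ and
\[
 \tfrac12\Delta(\psi^2)=|\nabla\psi|^2+(U-E)\psi^2-\frac Zr\psi^2 .
\]
Integration against a test function of $x$ alone gives \eqref{eq:rho}.
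Hence $\Delta\rho=2h-2Z\rho/r$ is in
$C^\alpha_\loc(\R^3\setminus\{0\})$, and
$\rho\in C^{2,\alpha}_\loc(\R^3\setminus\{0\})$.

We turn to (iii). For almost every $x$ we have $\psi_x\in W^{1,2}$, and
the upper bound follows from \eqref{eq:slice} and \eqref{eq:U}. If we
drop the nonnegative terms $|\nabla_1\psi|^2$ and $\psi^2/|x-x_j|$ from
\eqref{eq:h}, what remains is the quadratic form of $H^{N-1}-E$ at
$\psi_x$. This is at least $\varepsilon\rho(x)$. Both bounds extend to
all $x\ne0$ by continuity. They extend to $x=0$ by averaging over
spheres, because $4\pi h(0)=\tih(0)=\lim_{r\downarrow0}\tih(r)$.

It remains to prove (ii) and (iv). Averaging \eqref{eq:rho} over spheres
gives \eqref{eq:ode}, which we rewrite as
\[
 \big(r^2(\trho'+Z\trho)\big)'=r^2\sigma,\qquad \sigma:=2\tih+Z\trho' .
\]
The functions $\trho$, $\trho'$ and $\sigma$ are bounded, since
$\rho\in C^{0,1}(\R^3)$. Integrating from $0$ and inserting the result
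in \eqref{eq:ode}, we obtain for $r>0$
\begin{align}
 \trho'(r)+Z\trho(r)&=r\int_0^1\sigma(rs)\,s^2\,ds,\label{eq:int1}\\
 \trho''(r)&=2\tih(r)-2\int_0^1\sigma(rs)\,s^2\,ds.\label{eq:int2}
\end{align}
By \eqref{eq:int1}, $\trho\in C^1([0,\infty))$ and
$\trho'(0)=-Z\trho(0)$. By \eqref{eq:int2}, $\trho'$ is Lipschitz, so
$\sigma\in C^\alpha([0,\infty))$. The right side of \eqref{eq:int2} is
then in $C^\alpha([0,\infty))$, whence
$\trho\in C^{2,\alpha}([0,\infty))$ and
\[
 \trho''(0)=2\tih(0)-\frac23\big(2\tih(0)-Z^2\trho(0)\big)
 =\frac23\big(\tih(0)+Z^2\trho(0)\big).
\]
If $\varepsilon\ge0$, this is nonnegative by (iii).\qed

\section{Regularity of $h$ and $\tih$}\label{sec:h}

The following proposition completes the proof of Theorem~\ref{thm:rho}.

\begin{prop}\label{prop:h}
There are functions $a:\R^3\to\R$ and $b:\R^3\to\R^3$, in
$C^\alpha(\R^3)$ for every $\alpha\in(0,1)$, such that
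\begin{equation}\label{eq:ab}
 h(x)=a(x)+\omega\cdot b(x)\qquad\text{for almost every }x .
\end{equation}
If $h$ is defined by \eqref{eq:ab} for $x\neq0$ and by $h(0)=a(0)$, then
$h\in C^\alpha_\loc(\R^3\setminus\{0\})\cap L^\infty(\R^3)$ and
$\tih\in C^\alpha([0,\infty))$.
\end{prop}

A function with bounded Laplacian has a H\"older continuous gradient. We
need this standard fact for the norm
$\|f\|_*=\esssup_{x\in\R^3}\|f_x\|$, and the usual kernel proof applies.

\begin{lemma}\label{lem:Holder}
Let $w\in W^{2,2}(\R^{3N})$ and $\|w\|_*+\|\Delta w\|_*<\infty$. After a
change on a null set, the maps $x\mapsto w_x$ and
$x\mapsto(\nabla w)_x$, with values in $L^2(\R^{3N-3})$, are in
$C^\alpha(\R^3)$ for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
With $f=(1-\Delta)w$ we have $w=G*f$ and $\nabla w=\nabla G*f$, where
$G=\int_0^\infty e^{-t}p_t\,dt$ and $p_t$ is the heat kernel of
$\R^{3N}$. By scaling, $\|D^kp_t\|_{L^1}=c_kt^{-k/2}$. So for $k=0,1$ the
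kernel $K=D^kG$ is integrable, and for $\xi\in\R^{3N}$
\[
 \|K(\cdot+\xi)-K\|_{L^1}
 \le C\int_0^\infty e^{-t}t^{-k/2}\min\{1,|\xi|t^{-1/2}\}\,dt
 \le C|\xi|^\alpha,
\]
because $\min\{1,\tau\}\le\tau^\alpha$ and $k+\alpha<2$. Minkowski's
integral inequality gives $\|(J*f)_x\|\le\|J\|_{L^1}\|f\|_*$ for every
integrable kernel $J$ and every $x$. Take $J=K$ and
$J=K(\cdot+(y-x,0))-K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
Let $g(x)=\frac Z2e^{-r}$. Then $\nabla g=-g\omega$, and
$\Delta g+Z/r=g+Z(1-e^{-r})/r$ is bounded. Write $\psi=e^gw$. As for
$\phi$, \eqref{eq:Hardy} shows that $w\in W^{2,2}(\R^{3N})$, and
\eqref{eq:eigen} gives
\[
 \Delta w=e^{-g}\Big(2g\,\omega\cdot\nabla_1\psi
 +\big(U-E+g^2-\Delta g-Z/r\big)\psi\Big).
\]
By \eqref{eq:slice} and \eqref{eq:U}, $\|w\|_*+\|\Delta w\|_*<\infty$.
Lemma~\ref{lem:Holder} shows that $x\mapsto w_x$ and
$x\mapsto(\nabla w)_x$ are in $C^\alpha(\R^3)$. The identity
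$\nabla'w_x=(\nabla'w)_x$ holds for almost every $x$, hence by
continuity for all $x$.

Inserting $\nabla\psi=e^g\big(\nabla w-gw\,(\omega,0)\big)$ in
\eqref{eq:h}, we get \eqref{eq:ab} with
\[
 a=e^{2g}\int\big(|\nabla w|^2+(U-E+g^2)w^2\big)\,dx',\qquad
 b=-2ge^{2g}\int w\,\nabla_1w\,dx' .
\]
Here $g\in C^{0,1}(\R^3)$, and scalar products of $C^\alpha$ maps are in
$C^\alpha$. So only $Q(x)=\int U_xw_x^2\,dx'$ needs attention. It is
bounded by \eqref{eq:U}. Since
\[
 |U_x-U_y|\le\sum_{j\ge2}\frac{|x-y|}{|x-x_j|\,|y-x_j|},
\]
the Cauchy--Schwarz inequality, \eqref{eq:Hardy} and \eqref{eq:U} give
\begin{align*}
 |Q(x)-Q(y)|&\le\|w_x-w_y\|\,\|U_x(w_x+w_y)\|+\int|U_x-U_y|\,w_y^2\,dx'\\
 &\le C|x-y|^\alpha+4|x-y|\,\|\nabla'w_y\|^2 .
\end{align*}
As $\|\nabla'w_y\|$ is bounded, $Q$, and hence $a$ and $b$, are in
$C^\alpha(\R^3)$.

The claim about $h$ is now immediate from \eqref{eq:ab}. Finally,
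\[
 \tih(r)=\int_{\sphere^2}\big(a(r\omega)+\omega\cdot b(r\omega)\big)\,d\omega .
\]
This holds also at $r=0$, because $\int_{\sphere^2}\omega\,d\omega=0$,
and the right side is in $C^\alpha([0,\infty))$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:Holder} works equally well with the norm of
$L^\infty(\R^{3N})$ in place of $\|\cdot\|_*$. For
$\chi\in C_c^\infty(\R^{3N})$, the functions $\chi\phi$ and
$\Delta(\chi\phi)$ are bounded, by Theorem~\ref{thm:grad} and
\eqref{eq:phi}. Thus $e^{-F}\psi\in C^{1,\alpha}_\loc(\R^{3N})$ for all
$\alpha\in(0,1)$, which is \cite[Proposition 1.5]{HHS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FHHS04}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and
T.~{\O}stergaard S{\o}rensen, \emph{Analyticity of the density of
electronic wavefunctions}, Ark. Mat. \textbf{42} (2004), 87--106.

\bibitem{FHHS07}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and
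T.~{\O}stergaard S{\o}rensen, \emph{Non-isotropic cusp conditions and
regularity of the electron density of molecules at the nuclei}, Ann.
Henri Poincar\'e \textbf{8} (2007), 731--748.

\bibitem{FHS08}
S.~Fournais, M.~Hoffmann-Ostenhof and T.~{\O}stergaard S{\o}rensen,
\emph{Third derivative of the one-electron density at the nucleus},
arXiv:math-ph/0607004.

\bibitem{FSob}
S.~Fournais and A.~V. Sobolev, \emph{Eigenvalue asymptotics for the
one-particle density matrix and one-particle kinetic energy density
operator}, arXiv:2608.09570.

\bibitem{FS}
S.~Fournais and T.~{\O}stergaard S{\o}rensen, \emph{Estimates on
derivatives of Coulombic wave functions and their electron densities},
arXiv:1803.03495.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, Berlin, 2001.

\bibitem{HS}
P.~Hearnshaw and A.~V. Sobolev, \emph{The diagonal behaviour of the
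one-particle Coulombic density matrix}, arXiv:2207.03963.

\bibitem{HHS}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~{\O}stergaard
S{\o}rensen, \emph{Electron wavefunctions and densities for atoms}, Ann.
Henri Poincar\'e \textbf{2} (2001), 77--100; arXiv:math/0005018.

\bibitem{Jecko}
T.~Jecko, \emph{A new proof of the analyticity of the electronic density
of molecules}, Lett. Math. Phys. \textbf{93} (2010), 73--83.

\bibitem{Kato51}
T.~Kato, \emph{Fundamental properties of Hamiltonian operators of
Schr\"odinger type}, Trans. Amer. Math. Soc. \textbf{70} (1951),
195--211.

\bibitem{Kato57}
T.~Kato, \emph{On the eigenfunctions of many-particle systems in quantum
mechanics}, Comm. Pure Appl. Math. \textbf{10} (1957), 151--177.

\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, 2001.

\bibitem{Pav}
M.~Pavlovi\'c, \emph{Subharmonic behaviour of smooth functions}, Mat.
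Vesnik \textbf{48} (1996), 15--21.

\bibitem{Simon}
B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. (N.S.)
\textbf{7} (1982), 447--526.

\end{thebibliography}

\end{document}
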